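# Finite-size scaling and infinite-time dynamical phase transitions in the quantum Lipkin-Meshkov-Glick model with dual nonlinear interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lipkin-Meshkov-Glick (LMG) model is a standard setting for dynamical phase transitions. Its classical dynamics is exactly solvable, but near a transition the classical orbit describes $N$ quantum spins only for times of order $\ln N$. Here we prove a formula for the time-averaged magnetization of the quantum model with two nonlinear interactions. Its error is uniform across all critical lines and stays small up to stretched-exponential times. We obtain explicit finite-size scaling functions, with amplitude $1/\ln N$ on the critical lines and $N^{-1/8}$ where their two branches meet. These meeting points are the only ones with a non-logarithmic singularity. We also take the infinite-time limit first. On the hyperbolas of couplings where the spectrum is degenerate, the order then survives forever. Depending on the weaker interaction, the transition either keeps its classical form or moves to an energy with no classical saddle and becomes discontinuous, with a jump given in closed form.

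## 1 Introduction

The LMG model [1] couples every pair among $N$ spins with equal strength. It has been realized with Bose-Einstein condensates [2] and in optical cavities [3]. After a quench it shows a dynamical phase transition (DPT), that is, a singularity of a time-averaged order parameter [4]. With two nonlinear interactions and unit field its Hamiltonian is

$$\hat H=\hat J_x+\frac1N\big(g_1\hat J_y^2+g_2\hat J_z^2\big),\qquad J=N/2. \tag{1}$$

For a single interaction, $g_1g_2=0$, the classical motion is elliptic [5] and the order parameter vanishes as an inverse logarithm [6]. For dual interactions, Ref. [7] solved the classical motion in Jacobi functions and obtained the classical dynamical phase diagram. It also reported an apparently non-logarithmic singularity of the $x$ magnetization and left its nature open. The same classical equations describe the Zhukovsky-Volterra gyrostat, which is solved for any field direction [8,9]. Eigenstate averages at $N=\infty$ are also known [10].

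Less is established at finite $N$. Corrections of order $1/\ln N$ were found for states prepared on a saddle, by semiclassical arguments [11] and in the truncated Wigner approximation [12]. They were checked numerically for dual interactions and for other points of the separatrix [13]. The sign of the magnetization was proposed as an asymptotically conserved charge [14], and spectra and eigenfunctions near a nondegenerate saddle have been analysed in detail [15,16]. Finally, Eq. (1) has exact degeneracies at the "diabolical" couplings located by Keçecioğlu and Garg [17], and the related level crossings affect dynamical tunneling [18]. We know of no earlier proof of a finite-size scaling function for this DPT, and no determination of its phase diagram when the infinite-time limit is taken first.

Here we supply both. Theorem 1 expresses quantum time averages through classical orbit averages, with an error bound that holds on the critical lines. Theorem 2 gives the critical laws and their finite-size scaling functions, and answers the question left open in Ref. [7]. Theorem 3 treats infinite time and exhibits a discontinuous DPT that requires both interactions and has no classical counterpart.

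Section 2 presents the formula for the time averages, Section 3 applies it to DPTs, and Section 4 concludes. The proofs are in Appendices A–D.

## 2 Analytical solutions

Put $\hbar=2/N$, $\hat{\mathbf s}=\hbar\hat{\mathbf J}$ and $\hat f=\hbar\hat H$. We assume throughout that $\Delta=g_1-g_2\neq0$. The classical spin $\mathbf S=(x,y,z)$ moves on the unit sphere according to

$$\dot{\mathbf S}=\nabla f\times\mathbf S,\qquad f=x+\tfrac12(g_1y^2+g_2z^2), \tag{2}$$

where $\nabla$ is the gradient along the sphere. On the level set $f=E$ we have $z^2=Q_1/\Delta$, $y^2=Q_2/\Delta$ and $\dot x^2=Q_1Q_2$, with

$$Q_1=-g_1x^2+2x+g_1-2E,\qquad Q_2=g_2x^2-2x-g_2+2E. \tag{3}$$

For a closed orbit of period $\tau$, the average $\bar a=\tau^{-1}\oint a\,dt$ of a component $a\in\{x,y,z\}$ is therefore given by complete elliptic integrals.

A quarter turn about the $x$ axis exchanges $g_1$ and $g_2$, and the map $(x,g_1,g_2)\to(-x,-g_1,-g_2)$ preserves the equations of motion. Whenever $f$ has a saddle, these symmetries let us assume

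$$g_2<\min(g_1,-1). \tag{4}$$

Write $f_j=(g_j+1/g_j)/2$. The minimum of $f$ is then $f_2$. The saddle energy is $E_c=-1$ for $g_1\ge-1$ and $E_c=f_1$ for $g_1\le-1$. For $f_2<E<E_c$ there are two mirror-image orbits, and the one with $z>0$ has (Appendix A)

$$\bar z(E)=\frac{\pi\,(E^2-1)^{1/4}}{\sqrt{2|g_2|}\;K(m)},\qquad m=\frac12+\frac{1+g_1g_2-E(g_1+g_2)}{2\Delta\sqrt{E^2-1}}. \tag{5}$$

Here $K$ is the complete elliptic integral of the first kind, and its parameter $m<1$ may be negative.

We turn to the quantum model, for which (4) need not hold. As in Ref. [7], the initial state $\psi$ is a spin coherent state. Let $\mathbf S_0=(x_0,y_0,z_0)$ be its direction, $f_0=f(\mathbf S_0)$ its classical energy and $v=|\nabla f(\mathbf S_0)|$ its classical speed. The order parameters are

$$M_a(N,T)=\frac1T\int_0^T\langle\psi(t)|\hat s_a|\psi(t)\rangle\,dt,\qquad \psi(t)=e^{-i\hat Ht}\psi. \tag{6}$$

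Suppose $v>0$ and fix a small constant $c_1>0$. For $|E-f_0|\le c_1$, follow the gradient line of $f$ from $\mathbf S_0$ to energy $E$, and let $\Gamma_E$ be the orbit through the end point. It is closed for all but finitely many $E$. Let $\bar a(E)$ be the average over $\Gamma_E$, extended by zero outside this window, and define

$$G_a(N)=\int\frac{d\xi}{\sqrt{2\pi}}\;e^{-\xi^2/2}\;\bar a\Big(f_0+\frac{v\xi}{\sqrt N}\Big). \tag{7}$$

**Theorem 1.** *Let $(g_1,g_2,\mathbf S_0)$ range over a compact set on which $g_1\ne g_2$ and $v>0$. There is a constant $C$ such that, for all $N\ge2$, $T\ge8$ and $a\in\{x,y,z\}$,*

$$|M_a(N,T)-G_a(N)|\le C\Big[N^{-1/6}\ln^{2/3}(NT)+T^{-2/3}\ln N\Big]. \tag{8}$$

*If $a=x$, and either $g_1g_2\le0$ or $\min_j|g_j|\le1$, then $\ln(NT)$ may be replaced by $\ln N$, so that $T=\infty$ is included.*

Equation (7) is what the truncated Wigner approximation suggests. The content of the theorem is that the true quantum dynamics obeys it throughout $\ln^{3/2}N\ll T\le e^{o(N^{1/4})}$. This holds even when $\mathbf S_0$ lies on a separatrix and the saddle is degenerate. The proof does not follow the wave packet in time. It decomposes the time-averaged state into approximate eigenstates and shows that each is spread along one classical orbit.

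## 3 Dynamical phase transitions

Assume (4) and put $\epsilon=E-E_c$. Let $a_c$ be the value of $a\in\{x,z\}$ at the saddle, so that $z_c=0$. Three regimes occur, listed in Table 1. The table uses

$$I=2\int_{2/|g_2|}^{2}\frac{dw}{\sqrt{(|g_2|w-2)(2+g_1w)}},\qquad \cos^2\vartheta=\frac{\Delta}{|g_1|(g_1g_2-1)},\qquad A_0=\frac{2^{-1/4}\pi}{\sqrt{|g_2|}\,K(1/2)},$$

with $0<\vartheta<\pi/2$.

| | Reg. I: $g_1>-1$ | Reg. II: $g_1<-1$ | Reg. III: $g_1=-1$ |
|---|---|---|---|
| $x_c$ | $-1$ | $1/g_1$ | $-1$ |
| $\lambda^2$ | $-(1+g_1)(1+g_2)$ | $\Delta\,(1/g_1-g_1)$ | $0$ |
| $A^z_<$ | $2\pi\lambda/\sqrt{-g_2\Delta}$ | $\pi\lambda/\sqrt{-g_2\Delta}$ | $A_0$ |
| $A^x_<$ | $\lambda I$ | $(\pi-2\vartheta)\lambda/\sqrt{g_1g_2}$ | $\sqrt\Delta\,A_0$ |
| $A^x_>$ | $\lambda I$ | $A^x_<\pm\pi\lambda/\sqrt{g_1g_2}$ | $\sqrt{2\Delta}\,A_0$ |

**Table 1.** Critical amplitudes below ($<$) and above ($>$) the saddle energy. Always $A^z_>=0$. The sign in Reg. II is that of $x_0-1/g_1$, and $\lambda\ge0$ is the instability rate of the saddle.

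Let $\Phi$ be the standard normal distribution function, and put

$$\Xi(\zeta)=\frac1{\sqrt{2\pi}}\int_0^\infty t^{1/4}e^{-(t-\zeta)^2/2}\,dt .$$

**Theorem 2.** *Let $a\in\{x,z\}$. As $\epsilon\to0$ from either side,*

$$\bar a-a_c=\big(A^a_{\lessgtr}+o(1)\big)\times\begin{cases}1/\ln(1/|\epsilon|),&\text{Reg. I, II},\\ |\epsilon|^{1/4},&\text{Reg. III}.\end{cases} \tag{9}$$

*Now let $N\to\infty$, with the parameters in a compact subset of one regime on which $v>0$. Suppose that $\zeta=\sqrt N(f_0-E_c)/v$ stays bounded and that $N^{1/5}\le T\le\exp(N^{1/20})$. Then*

$$M_a-a_c=\frac{2}{\ln N}\Big[A^a_<\,\Phi(-\zeta)+A^a_>\,\Phi(\zeta)+o(1)\Big]\quad\text{in Reg. I, II}, \tag{10}$$

$$M_a-a_c=\frac{v^{1/4}}{N^{1/8}}\Big[A^a_<\,\Xi(-\zeta)+A^a_>\,\Xi(\zeta)+o(1)\Big]\quad\text{in Reg. III}. \tag{11}$$

The singularity of $\bar x$ is thus logarithmic on every critical line, except at the point $g_1=-1$ where the two branches meet. What changes in Reg. II is that the amplitudes on the two sides differ. The values of $\bar x$ at $\pm\epsilon$ are separated by about $\pi\lambda/[\sqrt{g_1g_2}\ln(1/|\epsilon|)]$, which looks like a step on any practical grid. This is the likely origin of the observation in Ref. [7].

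We next let $T\to\infty$ at fixed $N$. Call $(N,g_1,g_2)$ *diabolical* if

$$g_1g_2>0\quad\text{and}\quad\kappa\equiv\frac{N}{\sqrt{g_1g_2}}\in\{N-1,N-3,\dots\}. \tag{12}$$

These hyperbolas become dense in the region $g_1g_2>1$ as $N$ grows. Part (a) of the next theorem follows directly from the argument of Ref. [17]. Parts (b) and (c) describe the dynamics on the hyperbolas, where by symmetry we may take $g_2<g_1<0$.

**Theorem 3.**

*(a) If $(N,g_1,g_2)$ is not diabolical, then $M_y(N,\infty)=M_z(N,\infty)=0$.*

*(b) If it is diabolical and $g_2<g_1<-1$, then for $a\in\{x,y,z\}$*

$$M_a(N,\infty)=G_a(N)+O(N^{-1/6}\ln^2N). \tag{13}$$

*In particular, Eq. (10) holds at $T=\infty$.*

*(c) If it is diabolical, $g_2<-1<g_1<0$ and $z_0\ge0$, then*

$$M_z(N,\infty)=\bar z(f_0)\,\Phi\Big(\frac{\sqrt N\,(f_1-f_0)}{v}\Big)+O(N^{-1/2}), \tag{14}$$

*where $\bar z(f_0)=0$ for $f_0\ge-1$. As $N\to\infty$, the order parameter therefore drops to zero at $f_0=f_1$ with the jump*

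$$\bar z(f_1)=\sqrt{\frac{1-g_1^2}{g_1g_2}}. \tag{15}$$

*The errors are uniform on compact subsets of the stated regions on which $g_1g_2>1$ and $v>0$.*

In case (c) the energy $f_1$ lies strictly below the saddle energy $-1$, and the classical averages are smooth there. The order of the limits $N\to\infty$ and $T\to\infty$ thus changes both the position of the DPT and its continuity. For the quench of Ref. [7], which has $y_0=0$, the new boundary is

$$g_2=\frac{g_1+1/g_1-2x_0}{1-x_0^2}.$$

This is the curve that bounds the classical phase for $g_1<-1$, continued into $-1<g_1<0$. The jump closes as $g_1\to-1$, where the curve joins the classical boundary.

As an example, take $g_1=-1/2$ and $g_2=-8$. For $N\equiv2\pmod4$ the limiting order parameter jumps by $\sqrt3/4$ at $f_0=-5/4$. For every other $N$ the infinite-time order parameter is exactly zero. Observing this effect would require control of the exact particle number, which the finite-time laws (10) and (11) do not need.

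## 4 Conclusions and Outlook

We have extended the classical dynamical phase diagram of the dual-interaction LMG model to the quantum model, with error bounds that hold at criticality. This gives explicit $1/\ln N$ and $N^{-1/8}$ scaling laws, and a discontinuous infinite-time transition on the diabolical hyperbolas.

We do not claim that the exponent $1/6$ is optimal. Initial states that are squeezed, or centred on a fixed point, are not treated. At $T=\infty$ two cases remain open. One is $M_z$ at the diabolical couplings with $g_1=-1$. The other is $M_x$ off the hyperbolas when two inequivalent orbits share an energy, where resonant tunneling [18] can mix them.

## Appendix A

This appendix proves the classical statements and Theorem 2. Throughout the appendices, $c$ and $C$ denote positive constants that are uniform on the compact parameter set, and energies range over a bounded set.

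Let $\mathcal E=\{\pm1,f_1,f_2\}$, omitting $f_j$ if $g_j=0$. Define a number $\delta$ and a function $d$ on the sphere by

$$\delta(E)=\min\{\tfrac12,\operatorname{dist}(E,\mathcal E)\},\qquad d^2=|\nabla f|^2+|f-E|.$$

**Lemma 1.** *Let $E\notin\mathcal E$.*

*(i) The level set consists of at most two closed orbits. If there are two, a circle $\Sigma$ separates them, and $d^2\le C|f-E|$ on $\Sigma$. The circle is $y=0$ or $z=0$, and the orbits are then mirror images, or it is $x=1/g_j$. The last case requires $g_1g_2>0$ and $\min_j|g_j|>1$. The number of orbits and $\Sigma$ are constant on each interval of $\mathbb R\setminus\mathcal E$.*

*(ii) $d^2\ge c\,\delta^{3/2}$ on the whole sphere.*

*(iii) $\oint|a-\bar a|\,dt\le C\ln(1/\delta)$ on each orbit, for $a\in\{x,y,z\}$.*

*Proof.* (i) The allowed values of $x$ are those with $Q_1/\Delta\ge0$ and $Q_2/\Delta\ge0$. For $E\notin\mathcal E$, the roots of $Q_1Q_2$ are simple and differ from $\pm1$. Their arrangement in $[-1,1]$ is therefore locally constant in $E$, and there are at most two allowed intervals.

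An interval bounded by one root of each polynomial carries one orbit. An interval bounded by two roots of $Q_2$ carries two orbits, separated by $z=0$. Two roots of $Q_1$ give two orbits separated by $y=0$. On such a circle the normal derivative of $f$ vanishes and $f-E$ has a fixed sign. The inequality $F'^2\le2F\sup|F''|$ for positive periodic functions then gives $|\nabla f|^2\le C|f-E|$.

If there are two intervals, the inner end points are the roots of one polynomial, say $Q_1$, and the outer ones are the roots of the other. Then $Q_1/\Delta$ is convex, with a negative minimum at $x=1/g_1\in(-1,1)$, and $Q_2/\Delta$ is concave. This forces $g_1g_2>0$ and $|g_2|>|g_1|>1$. With $p=1-g_1x$ and $q=1-g_2x$, we have everywhere

$$f-E=\tfrac12\big(Q_1-z^2\Delta\big),\qquad |\nabla f|^2=\Delta^2y^2z^2+q^2z^2+p^2y^2. \tag{A1}$$

On the circle $p=0$ these give $|\nabla f|^2\le Cz^2\le C|f-E|$.

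(ii) Put $w=|\nabla f|$. Since $g_1q-g_2p=\Delta$, one of $|p|,|q|$ exceeds $c$, and by symmetry we take it to be $|q|$. Then (A1) gives $|z|\le Cw$ and $|py|\le w$.

If $|p|\le y^2/2$, then $|g_1|\ge1/2$ and $|p|^{3/2}\le w$. Hence $f-f_1=-p^2/(2g_1)-z^2\Delta/2=O(w^{4/3})$.

Otherwise $|y|^3\le2w$. Let $s=\pm1$ be the sign of $x$, so that $|x-s|\le y^2+z^2$. Then

$$f-s=(x-s)\big[p+\tfrac12g_1(x-s)\big]-\tfrac12z^2\Delta=O(w^{4/3}).$$

In both cases $\delta\le Cw^{4/3}+|f-E|\le Cd^{4/3}$.

(iii) Since $\dot x=yz\Delta$, we have $\oint|y|\,dt\le C\int_{-1}^1|Q_1|^{-1/2}dx$. This is bounded if $|g_1|\le1/2$, because then $|Q_1'|\ge1$. Otherwise $Q_1=2(f_1-E)-p^2/g_1$, and the integral is $O(\ln(1/\delta))$. The same bound holds for $|z|$. If $E\ge0$, the orbit stays away from $x=-1$, so $1-x\le C(y^2+z^2)$ on it. If $E<0$, the same holds for $1+x$. Finally, $\oint|a-\bar a|\,dt\le2\oint|a-k|\,dt$ for every constant $k$. ∎

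*Derivation of Eq. (5).* The minimum of $f$ on $z=0$ is $E_c$. So for $E<E_c$ the coordinate $x$ oscillates between the roots $x_\pm$ of $Q_2$, and

$$\oint z\,dt=2\int_{x_-}^{x_+}\frac{dx}{\sqrt{Q_2\Delta}}=\frac{2\pi}{\sqrt{|g_2|\Delta}}. \tag{A2}$$

Put $D=1+g_1g_2-E(g_1+g_2)$ and $W=\Delta\sqrt{E^2-1}$. The substitution $x=(x_-+x_+t^2)/(1+t^2)$ gives

$$\tau=4\int_0^\infty\frac{dt}{\sqrt{k_--4Dt^2+k_+t^4}},\qquad k_\pm=|g_2|\Delta\,(1-x_\pm^2),\qquad k_+k_-=4W^2.$$

Rescale $t$ and use $\int_0^\infty[1+2(1-2m)t^2+t^4]^{-1/2}dt=K(m)$. This yields $\tau=2\sqrt2K(m)/\sqrt W$ with $m=(1+D/W)/2$. Dividing (A2) by $\tau$ gives (5).

*Proof of Theorem 2.* We use $\bar a-a_c=\tau^{-1}\oint(a-a_c)\,dt$. For $a=z$ the integral is (A2) below $E_c$, and it is zero just above $E_c$ by symmetry.

In Reg. I and II, linearizing (2) gives the rates $\lambda$ of Table 1. Each passage near a saddle takes a time $\lambda^{-1}\ln(1/|\epsilon|)+O(1)$. The part of the orbit within distance $\eta$ of a saddle contributes $O(\eta)$ to $\oint(x-x_c)\,dt$. This integral therefore converges to its value on the separatrix.

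*Reg. I.* At $E=-1$,

$$Q_1Q_2=(1+x)^2\,[2+g_1(1-x)]\,[|g_2|(1-x)-2].$$

Each lobe of the figure-eight separatrix contributes $I$. Orbits below $E_c$ follow one lobe and pass the saddle once. Orbits above $E_c$ follow both lobes and pass it twice.

*Reg. II.* At $E=f_1$,

$$Q_1=|g_1|(x-x_c)^2,\qquad Q_2=|g_2|\big[r^2-(x-1/g_2)^2\big],$$

where $g_2^2r^2=\Delta\,(|g_2|-1/|g_1|)$ and $x_c-1/g_2=-r\cos\vartheta$. Four arcs join the two saddles. An arc with $x>x_c$ contributes $2(\pi-\vartheta)/\sqrt{g_1g_2}$, and an arc with $x<x_c$ contributes $-2\vartheta/\sqrt{g_1g_2}$. Orbits below $E_c$ follow one arc of each kind, and orbits above $E_c$ follow two of the same kind. All of them pass both saddles.

*Reg. III.* With $w=1+x$,

$$Q_1=w^2-2\epsilon,\qquad Q_2=w(2\Delta-|g_2|w)+2\epsilon .$$

The allowed interval is traversed $n$ times per period, with $n=2$ for $\epsilon<0$ and $n=4$ for $\epsilon>0$. The range $w\le\eta$ contributes $O(\sqrt\eta)$ to $\oint w\,dt$, uniformly in $\epsilon$. Hence $\oint w\,dt\to n\pi/\sqrt{|g_2|}$. Setting $w=\sqrt{2|\epsilon|}\,t$ in the period gives

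$$\tau\simeq\frac{n}{\sqrt{2\Delta}\,(2|\epsilon|)^{1/4}}\times\begin{cases}\int_0^\infty(t^3+t)^{-1/2}dt=2K(1/2),&\epsilon<0,\\[2pt] \int_1^\infty(t^3-t)^{-1/2}dt=\sqrt2\,K(1/2),&\epsilon>0.\end{cases}$$

These values give (9) and Table 1, locally uniformly within each regime.

Now insert $\epsilon=v(\zeta+\xi)/\sqrt N$ in (7). Dominated convergence gives (10) and (11) with $G_a$ in place of $M_a$. For the stated $T$, Theorem 1 gives $M_a-G_a=O(N^{-2/15}\ln N)=o(N^{-1/8})$. ∎

## Appendix B

This appendix contains the quantum estimates. Let $\Pi_{\mathbf S}$ be the projector onto the coherent state at $\mathbf S$. Define the Toeplitz operator of a function $b$ and the Husimi measure of a vector $\phi$ by

$$\mathsf T_b=\frac{N+1}{4\pi}\int b\,\Pi_{\mathbf S}\,d\mathbf S,\qquad \int b\,d\mu_\phi=\langle\phi|\mathsf T_b|\phi\rangle .$$

Since $\mathsf T_1=1$, we have $\|\mathsf T_b\phi\|^2\le\int|b|^2d\mu_\phi$.

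We use the differential form of the spin operators [19]. With $\partial=\nabla+i\,\mathbf S\times\nabla$, it reads $\hat J_\alpha\Pi_{\mathbf S}=(JS_\alpha+\frac12\partial_\alpha)\Pi_{\mathbf S}$. For one spin this is the Pauli algebra, and the product rule extends it to $N$ spins. Integration by parts gives

$$\hat s_\alpha\mathsf T_b=\mathsf T_{(1+\hbar)S_\alpha b-\frac\hbar2\partial_\alpha b}. \tag{B1}$$

In particular $\hat s_\alpha=(1+\hbar)\mathsf T_{S_\alpha}$. Applying (B1) twice, and using $\partial_\alpha S_\alpha=1-S_\alpha^2$ (no sum), we obtain $(\hat f-E)\mathsf T_b=\mathsf T_{Lb}$ with

$$Lb=(f-E+\hbar\tilde f)\,b-\tfrac\hbar2\nabla f\cdot\nabla b-\tfrac{i\hbar}2\,\dot b+\hbar^2Rb. \tag{B2}$$

Here $\dot b$ is the derivative along the flow (2), and $\tilde f$ is real and bounded. The differential operator $R$ has order two and bounded coefficients, and $R1=0$. Hence

$$\Big|\int Lb\,d\mu_\phi\Big|\le\|b\|_\infty\,\|\phi\|\,\|(\hat f-E)\phi\|. \tag{B3}$$

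We also need a localization bound. Let $\mathbf e$ be a unit vector, and let $\phi$ lie in the spectral subspace $\mathbf e\cdot\hat{\mathbf s}\ge k$. Then

$$\mu_\phi\{\mathbf e\cdot\mathbf S\le k-c\}\le C\hbar\|\phi\|^2. \tag{B4}$$

Indeed, Toeplitz operators of functions of $\mathbf e\cdot\mathbf S$ are diagonal in the eigenbasis of $\mathbf e\cdot\hat{\mathbf s}$. For a basis vector with eigenvalue $k'$, Eq. (B1) gives $\int(\mathbf e\cdot\mathbf S-k')^2d\mu=O(\hbar)$, and Chebyshev's inequality applies.

**Lemma 2 (distribution along orbits).** *Let $E$ be a regular value with orbits $\Gamma_1$ and possibly $\Gamma_2$, and suppose that $\gamma=\min d$ satisfies $\gamma^2\ge\hbar$. Let $a$ be a smooth real function with orbit averages $\bar a_j$, and put $B=1+\max_j\oint_{\Gamma_j}|a-\bar a_j|\,dt$. Fix a small $\eta>0$. There is a function $0\le\sigma\le1$, independent of $a$, such that for every $\phi$*

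$$\Big|\int\big[a-(1-\sigma)\bar a_1-\sigma\bar a_2\big]d\mu_\phi\Big|\le CB\Big[\frac{\hbar}{\gamma^2}\|\phi\|^2+\frac1\hbar\|\phi\|\,\|(\hat f-E)\phi\|\Big]. \tag{B5}$$

*The constant depends on $\eta$ and on finitely many derivatives of $a$. If there is one orbit, $\sigma=0$. Otherwise $\sigma$ is supported in a connected set that contains $\Gamma_2$ and on which $|f-E|\le\eta d^2$.*

*Proof.* We localize in the manner of Fefferman and Phong [20]. The function $d$ is uniformly Lipschitz, because $|\nabla d^2|\le C|\nabla f|\le Cd$. For a small fixed $\eta'$, the sphere therefore has a cover of bounded overlap by discs $D_i$ with centres $p_i$ and radii $\eta'd(p_i)$. It carries a partition of unity with $|\nabla^k\chi_i|\le C_kd^{-k}$ [21, Sec. 1.4].

Near $D_i$, measure lengths in units of $d(p_i)$ and put $\rho=(f-E)/d(p_i)^2$. In these units all derivatives of $\rho$ are bounded, and $|\nabla\rho|^2+|\rho|$ is close to 1. There are two kinds of disc.

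- If the doubled disc misses the level set, then $|\rho|\ge c$ on $D_i$. Otherwise a short gradient step would reach a zero of $\rho$.
- If the doubled disc meets the level set, then $|\nabla\rho|\approx1$ there. We complete $\rho$ to coordinates $(\rho,\ell)$ with uniformly bounded derivatives, in which the level set is the single arc $\rho=0$.

On each $\Gamma_j$ solve $\dot b_0=a-\bar a_j$ with $|b_0|\le B$. The derivative of $b_0$ in rescaled arc length is $\pm(a-\bar a_j)/|\nabla\rho|$, which is bounded together with its derivatives. Put $b=\sum\chi_i\,b_0(\ell)$, summed over discs of the second kind. Let $\sigma$ be the sum of those $\chi_i$ whose arc belongs to $\Gamma_2$. Its support has the stated property when $\eta'$ is small.

Since $|\nabla f|\le d$, the functions $b$, $\dot b$ and

$$h=a-(1-\sigma)\bar a_1-\sigma\bar a_2-\dot b$$

have $k$-th derivatives of order $Bd^{-k}$. Moreover $h$ vanishes on the level set. Dividing by $\rho$ in each disc shows that $r=h/(f-E)$ is smooth, with $|\nabla^kr|\le C_kBd^{-2-k}$.

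The imaginary part of the integral in (B3), applied to $b$, bounds $\int\dot b\,d\mu_\phi$ by the right side of (B5). The real part, applied to $r$, bounds $\int h\,d\mu_\phi$ in the same way. Here we use $|r|+|\nabla f||\nabla r|\le CB\gamma^{-2}$, $|Rr|\le CB\gamma^{-4}$ and $\gamma^2\ge\hbar$. Adding the two bounds proves (B5). ∎

**Lemma 3 (barrier estimate).** *Let $\phi$ be a normalized eigenvector of $\hat f$ with eigenvalue $E$, and let $C\hbar\le\gamma_0^2\le1$ with $C$ large. Suppose that $|f-E|\ge c(|\nabla f|^2+\gamma_0^2)$ on a disc of radius $c\gamma_0$. Then the concentric disc of half the radius has $\mu_\phi$-measure at most $C\gamma_0^{-2}e^{-c'\gamma_0^2/\hbar}$.*

*Proof.* We use an exponential weight, as in Agmon's method [22]. Choose cutoffs $\omega$ and $\chi$ supported in the disc, with values in $[0,1]$ and $k$-th derivatives $O(\gamma_0^{-k})$. Take $\omega=1$ on the smaller disc and $\chi=1$ near the support of $\omega$. Put $b=\chi\exp(\eta\gamma_0^2\omega/\hbar)$. By (B3), $\int\operatorname{Re}Lb\,d\mu_\phi=0$. On the support of $\omega$,

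$$\operatorname{Re}Lb=b\,\big[f-E+O(\hbar+\eta\gamma_0|\nabla f|+\eta^2\gamma_0^2)\big].$$

For small $\eta$ this has a fixed sign and modulus at least $c\gamma_0^2b$. Everywhere else $|Lb|\le C$. Comparing the two contributions proves the claim. ∎

**Lemma 4 (energy distribution).** *The spectral measure $\nu$ of $\hat f$ in the state $\psi$ satisfies*

$$\sup_E\big|\nu(-\infty,E]-\Phi\big(\sqrt N(E-f_0)/v\big)\big|\le CN^{-1/4}. \tag{B6}$$

*Proof.* Following the idea of Tikhomirov [23], we derive a differential equation for the characteristic function. Use the frame $\mathbf e_1=\nabla f(\mathbf S_0)/v$, $\mathbf e_2=\mathbf S_0\times\mathbf e_1$, $\mathbf e_3=\mathbf S_0$. Then

$$\hat s_1\psi=-i\hat s_2\psi,\qquad(\hat f-f_0)\psi=v\hat s_1\psi+O(N^{-1}).$$

Let $U_t=e^{-i(\hat f-f_0)t/\hbar}$, $A=\langle\psi|U_t|\psi\rangle$ and $\hat s_2(t)=U_t^\dagger\hat s_2U_t$. Letting $\hat f-f_0$ act half to the left and half to the right gives

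$$i\hbar\,\partial_tA=\tfrac{iv}2\langle\psi|U_t\,[\hat s_2(t)-\hat s_2]|\psi\rangle+O(N^{-1}).$$

By the Heisenberg equations, $\|\partial_t^2\hat s_2\|\le C$ and $\partial_t\hat s_2(0)\psi=-v\psi+O(N^{-1/2})$. So $[\hat s_2(t)-\hat s_2]\psi=-vt\psi+O(N^{-1}+t^2)$. In the variable $s=\sqrt N\,t/2$ this becomes

$$\partial_sA=-v^2sA+O\big(N^{-1/2}(1+s^2)\big).$$

Integration gives $A=e^{-v^2s^2/2}+O(N^{-1/2}|s|)$. Esseen's smoothing inequality [24] bounds the left side of (B6) by

$$C\int_{-S}^{S}\big|A-e^{-v^2s^2/2}\big|\frac{ds}{|s|}+\frac CS .$$

Take $S=N^{1/4}$. ∎

## Appendix C

This appendix proves Theorem 1. Put $\Lambda=\ln(NT)$ and $\delta_0=(C_0\Lambda/N)^{2/3}$, with $C_0$ large. We may assume that $N$ is large and $\delta_0\sqrt N\le1$, since otherwise (8) is trivial. By Lemma 1(ii), $d\ge\gamma_0$ whenever $\delta(E)\ge\delta_0/2$, where $\gamma_0^2=cC_0\Lambda/N$.

*Step 1: decomposition in energy.* Let $k(t)$ be a trapezoid supported in $[0,T]$, with ramps of length $T^{1/3}$ and $\int k^2dt=1$. Then $\|k'\|_2\le CT^{-2/3}$, and replacing the weight $1/T$ in (6) by $k^2$ costs $O(T^{-2/3})$. Define

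$$\phi_E=(2\pi\hbar)^{-1/2}\int k(t)\,e^{iEt/\hbar}\psi(t)\,dt .$$

Plancherel's theorem gives

$$\int|\phi_E\rangle\langle\phi_E|\,dE=\int k^2\,|\psi(t)\rangle\langle\psi(t)|\,dt,\qquad\int\|(\hat f-E)\phi_E\|^2dE=\hbar^2\|k'\|_2^2. \tag{C1}$$

The measure $\nu_T=\|\phi_E\|^2dE$ is $\nu$ convolved with a probability density of second moment $O(\hbar^2)$. Shifts larger than $N^{-3/4}$ have probability $O(N^{-1/2})$, so $\nu_T$ also satisfies (B6). In particular,

$$\nu_T\{\delta\le s\}\le Cs\sqrt N\qquad\text{for }s\ge\delta_0. \tag{C2}$$

Call $E$ *good* if $\delta(E)\ge\delta_0$ and $|E-f_0|\le c_1$. The other energies have total weight $O(\delta_0\sqrt N)=O(N^{-1/6}\Lambda^{2/3})$.

*Step 2: orbit averages.* For good $E$, apply Lemma 2 to $\phi_E$ with $\Gamma_1=\Gamma_E$. Lemma 1(iii) gives $B\le C\ln N$. By Lemma 1(ii) and (C2), the first error term in (B5) integrates to at most

$$C\hbar\ln N\int_{\delta\ge\delta_0}\delta^{-3/2}d\nu_T\le C\hbar\sqrt N\,\delta_0^{-1/2}\ln N\le CN^{-1/6}\Lambda^{2/3}.$$

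By (C1) and the Cauchy-Schwarz inequality, the second integrates to $O(T^{-2/3}\ln N)$. Up to the error allowed in (8), we therefore have

$$M_a=\int\bar a\,d\nu_T+\int_{\rm good}(\bar a_2-\bar a_1)\,\langle\phi_E|\mathsf T_{\sigma_E}|\phi_E\rangle\,dE. \tag{C3}$$

*Step 3: the Gaussian.* On each of boundedly many intervals, $\bar a(E)$ is a quotient of integrals of semialgebraic functions with parameters $(E,g_1,g_2)$. Such integrals are polynomials in globally subanalytic functions and their logarithms [25]. They are thus definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [26]. In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded. Since $|\bar a|\le1$, the total variation of $\bar a$ is uniformly bounded. Integration by parts and (B6) give

$$\int\bar a\,d\nu_T=G_a+O(N^{-1/4}).$$

*Step 4: no transfer to the second orbit.* Take one of the at most five intervals $\mathcal I$ of good energies, and suppose that it has two orbits. Let $\mathcal I'$ be its $\delta_0/2$-neighbourhood. Lemma 1(i) supplies a single circle $\Sigma$ for all $E\in\mathcal I'$. Because $d$ is Lipschitz and $|\nabla f|\le d$, the inequality $|f-E|\ge cd^2$ extends to a strip of width $c\gamma_0$ about $\Sigma$.

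Let $\chi$ be the indicator of the side containing $\Gamma_2$, mollified within the middle quarter of this strip. If $\eta$ in Lemma 2 is small, the support of $\sigma_E$ avoids the strip, so $\sigma_E\le\chi$.

Near the gradient segment joining $\mathbf S_0$ to $\Gamma_E$, we have $|\nabla f|\ge v/2$ and $|f-E|\le Cc_1$. For small $c_1$ this neighbourhood cannot meet $\Sigma$. Thus $\chi=0$ on a fixed neighbourhood of $\mathbf S_0$, and $\|\mathsf T_\chi\psi\|\le e^{-cN}$.

By (B2), $[\hat f,\mathsf T_\chi]=\mathsf T_{2i\operatorname{Im}L\chi}$. This symbol is bounded and is supported where $\chi$ varies. Cover that set by $O(1/\gamma_0)$ discs and apply Lemma 3. For large $C_0$, every normalized eigenvector $\varphi_n$ with eigenvalue $E_n\in\mathcal I'$ then satisfies

$$\|[\hat f,\mathsf T_\chi]\varphi_n\|\le N^Ce^{-cC_0\Lambda}\le(NT)^{-3}. \tag{C4}$$

Choose $0\le F\le1$ supported in $\mathcal I'$, equal to 1 within $\delta_0/4$ of $\mathcal I$, with Lipschitz constant $4/\delta_0$. For $0\le t\le T$, the function $F_t(E)=F(E)e^{-iEt/\hbar}$ has Lipschitz constant at most $CNT$. In an eigenbasis of $\hat f$, therefore,

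$$\big|\langle\varphi_m|[F_t(\hat f),\mathsf T_\chi]|\varphi_n\rangle\big|\le CNT\,\big|\langle\varphi_m|[\hat f,\mathsf T_\chi]|\varphi_n\rangle\big| .$$

The left side vanishes unless $E_m$ or $E_n$ lies in $\mathcal I'$. Summing squares and using (C4) gives $\|[F_t(\hat f),\mathsf T_\chi]\|\le C/N$. Hence $\|\mathsf T_\chi F(\hat f)\psi(t)\|\le C/N$.

For $E\in\mathcal I$ we also have $\|(1-F(\hat f))\phi_E\|\le4\delta_0^{-1}\|(\hat f-E)\phi_E\|$. Since $0\le\mathsf T_\chi\le1$, Eq. (C1) now gives

$$\int_{\mathcal I}\langle\phi_E|\mathsf T_\chi|\phi_E\rangle\,dE\le\frac CN+\frac{C\hbar^2}{\delta_0^2}\le CN^{-2/3}.$$

This bounds the last term of (C3) and proves (8).

Under the hypotheses of the last sentence of Theorem 1, any two orbits of equal energy are mirror images, so $\bar x_1=\bar x_2$. Step 4 is then unnecessary, and Steps 1–3 work with $\Lambda=\ln N$. ∎

## Appendix D

This appendix proves Theorem 3. With $P_E$ the eigenprojectors of $\hat f$,

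$$M_a(N,\infty)=\sum_E\langle P_E\psi|\hat s_a|P_E\psi\rangle. \tag{D1}$$

The parity $e^{i\pi\hat J_x}$ commutes with $\hat f$ and reverses $\hat s_y$ and $\hat s_z$. Simple eigenvalues therefore contribute nothing to $M_y$ or $M_z$.

*Part (a).* We recall the tridiagonal form of Ref. [17]. A Hermitian tridiagonal matrix whose entries next to the diagonal are all nonzero has simple spectrum.

If $g_1g_2\le0$, then $g_1y^2+g_2z^2=w_1w_2$ for real linear forms $w_1,w_2$ in $y,z$. So $\hat f=\hat s_x+\frac14\{\hat w_1,\hat w_2\}$ is tridiagonal in the eigenbasis of $\hat w_1$. With suitable phases the anticommutator is real, while $\hat s_x$ has nonzero imaginary entries next to the diagonal. The spectrum is simple.

If $g_1g_2>0$, take $g_2<g_1<0$ by symmetry. Put $\alpha=\sqrt{g_1/g_2}$, $\beta=\sqrt{1-\alpha^2}$ and

$$u_\pm=\alpha(x-1/g_1)\pm\beta z=\alpha x\pm\beta z+\kappa/N .$$

Using $\hat{\mathbf s}^2=1+\hbar$, we find

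$$f=f_1+\tfrac12|g_2|\,u_+u_-,\qquad\hat f=f_1+\tfrac12g_1\hbar+\tfrac14|g_2|\,\{\hat u_+,\hat u_-\}. \tag{D2}$$

The eigenvalues of $\hat u_-$ are $\hbar(m+\kappa/2)$ with $m=-J,\dots,J$. In its eigenbasis $\hat f$ is tridiagonal, and $\langle m+1|\hat f|m\rangle$ is a nonzero multiple of $2m+1+\kappa$. None of these entries vanishes unless (12) holds, which proves (a).

If (12) holds, exactly one of them vanishes. The projector $P_-$ onto $\hat u_-<0$ then commutes with $\hat f$, and each of the two blocks has simple spectrum. The same is true of its parity image $P_+$, the projector onto $\hat u_+<0$.

*Part (b).* The common zeros of $u_\pm$ are the saddles. Since $v\ge c$, one of the four functions $\pm u_+,\pm u_-$ exceeds $c$ at $\mathbf S_0$. Call it $u$. The projector $P$ onto $\hat u>0$ is conserved, and $\|(1-P)\psi\|=O(N^{-1/2})$ by Chebyshev's inequality. We may thus replace $P_E\psi$ in (D1) by the eigenvectors $\phi_E=PP_E\psi$.

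Repeat Steps 2 and 3 of Appendix C with sums over $E$ and $\delta_0=C_0N^{-2/3}$. It remains only to bound $\int\sigma_E\,d\mu_{\phi_E}$ for good $E$ with two orbits.

The two orbits are separated by $z=0$ if $E<f_1$, and by $x=1/g_1$ if $f_1<E<-1$. No other energies have two orbits. In both cases (D2) shows that $u$ has opposite constant signs on them, so $u>0$ on $\Gamma_1=\Gamma_E$ and $u<0$ on $\Gamma_2$.

The orbit $\Gamma_2$ reaches $u\le-c_2$ for a uniform $c_2>0$. Away from $f_1$ this follows from (D2). As $E\to f_1$, the orbit approaches the boundary of one of the four regions cut out by the circles $u_\pm=0$, and that boundary contains an arc with $u<0$.

Take a smooth function $a_0$ of $u$ with values in $[0,1]$, equal to 0 for $u\ge-c_2/3$ and to 1 for $u\le-2c_2/3$. All critical points of $f$ are nondegenerate here, so the periods at good energies are $O(\ln N)$. The average of $a_0$ is therefore zero on $\Gamma_1$ and at least $c/\ln N$ on $\Gamma_2$. By (B4), $\int a_0\,d\mu_{\phi_E}\le C\hbar\|\phi_E\|^2$. Lemma 2, applied to $a_0$, now gives

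$$\int\sigma_E\,d\mu_{\phi_E}\le C\hbar\,\delta^{-3/2}\ln^2N\;\|\phi_E\|^2 .$$

Summing as in Step 2 gives $O(N^{-1/6}\ln^2N)$, which proves (13).

*Part (c).* Now $x-1/g_1\ge c$ on the sphere. So $u_+\ge c$ on the hemisphere $z\ge0$, and $u_-\ge c$ on $z\le0$. By (B4), unit vectors in the range of $P_-$ have Husimi weight $O(\hbar)$ in $z\le0$. Those in the range of $P_+$ have weight $O(\hbar)$ in $z\ge0$. Splitting $\mathsf T_1=1$ into the two hemispheres gives $\|P_+P_-\|=O(N^{-1/2})$. Also $\|P_+\psi\|=O(N^{-1/2})$, because $u_+(\mathbf S_0)\ge c$.

For large $N$, an eigenvector in the range of $P_-$ is thus independent of its parity image, and its eigenvalue is double. Conversely, a degenerate eigenvalue occurs once in each block. The degenerate eigenspaces therefore span exactly the sum of the ranges of $P_-$ and $P_+$. The projector onto this sum is $P_-+P_++O(N^{-1/2})$. With $\phi_E=P_EP_-\psi$, Eq. (D1) becomes

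$$M_z(N,\infty)=\sum_E\langle\phi_E|\hat s_z|\phi_E\rangle+O(N^{-1/2}). \tag{D3}$$

Since $g_1g_2>1$, we have $f_2<f_1<-1$. If $f_0\ge(f_1-1)/2$, then $u_-(\mathbf S_0)\ge c$, and both sides of (14) are $O(N^{-1/2})$.

Otherwise $f_0$ lies in a compact subset of $(f_2,-1)$, an interval of regular values. For $E$ near $f_0$, apply Lemma 2 with $\Gamma_1$ the orbit in $z>0$. Here $\gamma\ge c$, $B\le C$, and $\sigma$ is supported in $z<0$. Hence

$$\langle\phi_E|\hat s_z|\phi_E\rangle=\big(\bar z(E)+O(\hbar)\big)\|\phi_E\|^2 .$$

The function $\bar z$ is Lipschitz there, and $\|(\hat f-f_0)\psi\|=O(N^{-1/2})$. So (D3) equals $\bar z(f_0)\|P_-\psi\|^2+O(N^{-1/2})$.

In the product state $\psi$, the observable $\hat u_-$ is the mean of $N$ independent two-valued variables. Each has mean $u_-$ and variance $|\nabla u_-|^2$, evaluated at $\mathbf S_0$. If $|u_-|\ge c$, Chebyshev's inequality gives (14). If $|u_-|$ is small, the variance is close to $1-1/(g_1g_2)>0$, and the Berry-Esseen theorem [24] gives

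$$\|P_-\psi\|^2=\Phi\big(-\sqrt N\,u_-/|\nabla u_-|\big)+O(N^{-1/2}).$$

By (D2), $u_-/|\nabla u_-|=(1+O(u_-))(f_0-f_1)/v$. The factor $1+O(u_-)$ changes $\Phi$ by at most $C\sqrt N\,u_-^2e^{-cNu_-^2}=O(N^{-1/2})$. This proves (14).

Finally, at $E=f_1$ we have $\sqrt{E^2-1}=(1-g_1^2)/(2|g_1|)$ and $m=0$ in (5). This gives (15). ∎
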